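\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wand}{\mathbin{{-}\mkern-6mu{*}}}
\newcommand{\cf}{\vdash_{\mathsf{cf}}}
\newcommand{\cm}{\mathbin{\bm{,}}}
\newcommand{\sm}{\mathbin{\bm{;}}}
\newcommand{\Emp}{\mathsf{Emp}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\;\text{\footnotesize #1}}
\newcommand{\Case}[1]{\par\smallskip\noindent\emph{Case #1.}}

\title{Cut Elimination for the Logic of Bunched Implications,\\ via a Context Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
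\maketitle

\begin{abstract}
In the sequent calculus for the logic of bunched implications (BI), rules act
deep inside tree-shaped antecedents and may duplicate whole subtrees. Proofs of
cut elimination have dealt with this through a multicut rule, a richer calculus,
or a universal algebraic model. We give a self-contained proof that takes about
a page once the calculus is stated.

We order bunches by whether one can replace another in every cut-free provable
sequent. A context lemma says that a bunch can replace a formula everywhere as
soon as it can do so in the left rule for that formula. The proof of the lemma
does not distinguish between connectives, and cut elimination follows from it by
four short calculations. The argument applies unchanged to any set of simple
structural rules. With one more case it covers an S4-like modality, alone or
together with such rules.
\end{abstract}

\section{Introduction}

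O'Hearn and Pym's logic of bunched implications~\cite{OP99} has two conjunctions,
each with its own unit and implication: the intuitionistic $\wedge$, and the
separating conjunction $*$ known from separation logic. Accordingly, the
antecedent of a sequent is a tree with two kinds of nodes, called a
\emph{bunch}. Weakening and contraction are available for the node $\sm$, which
corresponds to $\wedge$, but not for the node $\cm$, which corresponds to $*$.
The cut rule is
\[
  \frac{\Delta\vdash\varphi\qquad \Pi(\varphi)\vdash\chi}{\Pi(\Delta)\vdash\chi}
\]
where $\Pi(-)$ is a bunch with one hole. Our subject is the cut elimination
theorem: whatever can be derived with this rule can be derived without it.

\paragraph{Where is the difficulty?}
When a cut is moved above a contraction in its second premise, one occurrence of
$\varphi$ becomes two. The familiar response is a \emph{multicut}, which cuts
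several occurrences at once. But the multicut must then be moved through the
rules of the first premise too, with copies of $\Delta$ scattered over a tree.
For example, if $\Delta\vdash\varphi$ ends with the left rule for $\vee$, then
applying that rule to $n$ copies of $\Delta$ calls for $2^n$ combinations of
disjuncts. Such arguments are delicate. The one in Pym's monograph~\cite{Pym02}
had to be corrected by Arisaka and Qin~\cite{AQ12}.

\paragraph{The semantic route.}
Galatos and Jipsen~\cite{GJ17} proved the theorem by interpreting the calculus
in an algebra of closed sets of bunches. Frumin~\cite{Fru22} simplified their
construction, extended it to a modality, and verified it in Coq. His proof has
six ingredients: identity expansion, invertibility of six rules, soundness for
BI algebras, a theorem on closure operators, the construction of the model, and
Okada's property for that model. Each extension of the logic requires the
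inversions to be checked again and the new rules to be validated in the model.

\subsection{Contributions and outline}

We prove cut elimination for exactly the calculi of~\cite{Fru22}: BI, its
extensions by simple structural rules, and its extension by an S4-like modality.
We also allow the two kinds of extension to be combined. The proof consists of
Lemma~\ref{lem:context} and Theorem~\ref{thm:main}. It uses only structural
induction and relies on no outside result. It needs no model, no auxiliary
calculus, no separate inversion lemmas, and no tracing of formula occurrences
through a derivation.

The underlying strategy, to substitute for the cut formula up to the places
where it is introduced, is due to Curry~\cite{Cur63} and Belnap~\cite{Bel82}.
Our contribution is to reduce it, for BI, to one criterion for a preorder on
bunches and a few inequalities in that preorder.

Section~\ref{sec:idea} explains the idea and Section~\ref{sec:calc} fixes the
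calculus. Sections~\ref{sec:order} and~\ref{sec:cut} contain the proof.
Sections~\ref{sec:simple} and~\ref{sec:modal} treat the extensions.
Section~\ref{sec:related} compares the proof with earlier ones, and
Section~\ref{sec:concl} concludes.

\section{Cut elimination by replacement}\label{sec:idea}

Write $\cf$ for provability without cut. As Frumin points
out~\cite[Section~2]{Fru22}, one cannot start by ordering formulas by $\cf$,
since transitivity of that relation is already a form of cut. This leads him
from formulas to sets of bunches.

We stay with single bunches and use another order. Let $\Delta\preceq\Gamma$
mean that putting $\Delta$ in place of $\Gamma$, anywhere in an antecedent,
preserves cut-free provability. This relation is transitive and compatible with
contexts for trivial reasons, and admissibility of cut is the statement
\[
  \Delta\cf\varphi\quad\Longrightarrow\quad\Delta\preceq\varphi .
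\]
Try to prove this by induction on $\varphi$. Suppose that
$\Delta_1\cm\Delta_2\cf\alpha*\beta$ was inferred from $\Delta_1\cf\alpha$ and
$\Delta_2\cf\beta$. The induction hypothesis gives
$(\Delta_1\cm\Delta_2)\preceq(\alpha\cm\beta)$. So $\Delta_1\cm\Delta_2$ can
replace any occurrence of $\alpha*\beta$ that has \emph{just been introduced}
by the left rule for $*$.

The context lemma says that nothing more has to be checked. It is the only place
where several occurrences of a formula are replaced at once, and it does not
involve a derivation of $\Delta\vdash\varphi$. That derivation is examined
afterwards, with only one hole in play. The two sources of trouble described in
the introduction therefore never meet.

\section{Sequent calculus for BI}\label{sec:calc}

Formulas and bunches are given by the following grammar, where $a$ ranges over
atoms:
\begin{align*}
  \varphi,\chi,\alpha,\beta &::= a\mid\True\mid\False\mid\Emp\mid
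     \alpha\wedge\beta\mid\alpha\vee\beta\mid\alpha\to\beta\mid
     \alpha*\beta\mid\alpha\wand\beta,\\
  \Gamma,\Delta,\Theta &::= \varphi\mid\varnothing_m\mid\varnothing_a\mid
     \Gamma\cm\Delta\mid\Gamma\sm\Delta .
\end{align*}
Bunches are trees, not equivalence classes of trees. A \emph{context} $\Pi(-)$
or $\Sigma(-)$ is a bunch in which exactly one leaf is a hole.

Figure~\ref{fig:calc} gives the calculus of~\cite[Figure~1]{Fru22}. Its
multiplicative and additive rules have the same shapes, so we print them once.
The symbols $\circ,\varnothing,\one,\otimes,\Rightarrow$ are to be read along
either row of this table:
\[
\begin{array}{l|ccccc}
 & \circ & \varnothing & \one & \otimes & \Rightarrow\\ \hline
\text{multiplicative} & \cm & \varnothing_m & \Emp & * & \wand\\
\text{additive} & \sm & \varnothing_a & \True & \wedge & \to
\end{array}
\]
The relation $\equiv$ is the least equivalence on bunches that contains the
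equations in the figure and is preserved by contexts.

\begin{figure}[t]
\hrule\medskip
\noindent\textbf{Equivalence of bunches}
\[
  \Gamma_1\circ\Gamma_2\equiv\Gamma_2\circ\Gamma_1\qquad
  \Gamma_1\circ(\Gamma_2\circ\Gamma_3)\equiv(\Gamma_1\circ\Gamma_2)\circ\Gamma_3\qquad
  \Gamma\circ\varnothing\equiv\Gamma
\]
\textbf{Axiom and cut}
\[
  \Rule{ax}{}{a\vdash a}\qquad
  \Rule{cut}{\Delta\vdash\varphi\qquad\Pi(\varphi)\vdash\chi}{\Pi(\Delta)\vdash\chi}
\]
\textbf{Structural rules}
\[
  \Rule{equiv}{\Gamma_1\vdash\chi\qquad\Gamma_2\equiv\Gamma_1}{\Gamma_2\vdash\chi}\qquad
  \Rule{W}{\Sigma(\Gamma_1)\vdash\chi}{\Sigma(\Gamma_1\sm\Gamma_2)\vdash\chi}\qquad
  \Rule{C}{\Sigma(\Gamma\sm\Gamma)\vdash\chi}{\Sigma(\Gamma)\vdash\chi}
\]
\textbf{Left and right rules}
\[
\begin{array}{c@{\qquad}c}
  \Rule{$\one$L}{\Sigma(\varnothing)\vdash\chi}{\Sigma(\one)\vdash\chi} &
  \Rule{$\one$R}{}{\varnothing\vdash\one}\\[3.5ex]
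  \Rule{$\otimes$L}{\Sigma(\alpha\circ\beta)\vdash\chi}{\Sigma(\alpha\otimes\beta)\vdash\chi} &
  \Rule{$\otimes$R}{\Delta_1\vdash\alpha\qquad\Delta_2\vdash\beta}
                   {\Delta_1\circ\Delta_2\vdash\alpha\otimes\beta}\\[3.5ex]
  \Rule{$\Rightarrow$L}{\Gamma_1\vdash\alpha\qquad\Sigma(\Gamma_2\circ\beta)\vdash\chi}
       {\Sigma((\Gamma_1\circ\Gamma_2)\circ(\alpha\Rightarrow\beta))\vdash\chi} &
  \Rule{$\Rightarrow$R}{\Delta\circ\alpha\vdash\beta}{\Delta\vdash\alpha\Rightarrow\beta}\\[3.5ex]
  \Rule{$\vee$L}{\Sigma(\alpha_1)\vdash\chi\qquad\Sigma(\alpha_2)\vdash\chi}
                {\Sigma(\alpha_1\vee\alpha_2)\vdash\chi} &
  \Rule{$\vee$R$_i$ \ $(i=1,2)$}{\Delta\vdash\alpha_i}{\Delta\vdash\alpha_1\vee\alpha_2}\\[3.5ex]
  \Rule{$\False$L}{}{\Sigma(\False)\vdash\chi} &
\end{array}
\]
\hrule
\caption{The rules of BI.}\label{fig:calc}
\end{figure}

\subsection{Cut-free provability}

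We write $\Delta\cf\varphi$ when $\Delta\vdash\varphi$ has a derivation with no
cut. An application of equiv amounts to a finite sequence of steps, each using
one of the equations in one direction inside a context, such as
\[
  \frac{\Sigma(\Gamma_2\circ\Gamma_1)\vdash\chi}{\Sigma(\Gamma_1\circ\Gamma_2)\vdash\chi}.
\]
From now on we take these single steps as structural rules in place of equiv.
This changes neither provability nor cut-free provability.

The axiom and each left rule display one formula in the antecedent of their
conclusion. We call that occurrence \emph{principal}; we never use this word for
a succedent. The \emph{parameters} of a rule are its metavariables for bunches
and contexts. Two facts about the rules other than cut can be read off the
figure.
\begin{itemize}
\item[(R1)] No parameter occurs twice in the conclusion. Every formula leaf in
  the antecedent of the conclusion is principal or lies in a parameter.
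  Parameters may be given arbitrary values.
\item[(R2)] Each left or structural rule infers $\Sigma(\Theta)\vdash\chi$ from
  premises $\Sigma(\Theta_1)\vdash\chi,\dots,\Sigma(\Theta_m)\vdash\chi$, where
  $m\ge0$, and, for $\Rightarrow$L, a side premise $\Gamma_1\vdash\alpha$. It
  remains an instance of the rule if we change $\Sigma$ and $\chi$ and keep
  everything else.
\end{itemize}

\section{The replacement preorder}\label{sec:order}

\begin{definition}
For bunches $\Delta$ and $\Gamma$, we write $\Delta\preceq\Gamma$ if
\[
  \Pi(\Gamma)\cf\chi\quad\Longrightarrow\quad\Pi(\Delta)\cf\chi
\]
for every context $\Pi$ and every formula $\chi$.
\end{definition}

\begin{proposition}\label{prop:order}
The relation $\preceq$ is a preorder that contains $\equiv$. If
$\Delta\preceq\Gamma$, then $\Sigma(\Delta)\preceq\Sigma(\Gamma)$.
\end{proposition}
\begin{proof}
Reflexivity and transitivity are those of implication. The inclusion of $\equiv$
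is the rule equiv. For the last claim, use the context $\Pi(\Sigma(-))$.
\end{proof}

We now restrict the test in this definition to principal occurrences.

\begin{definition}
A bunch $\Delta$ \emph{imitates} a formula $\varphi$ if the following holds.
Whenever an instance of ax or of a left rule has cut-free provable premises and
conclusion $\Pi(\varphi)\vdash\chi$, with the displayed $\varphi$ principal, we
have $\Pi(\Delta)\cf\chi$.
\end{definition}

\begin{lemma}[Context lemma]\label{lem:context}
If $\Delta$ imitates $\varphi$, then $\Delta\preceq\varphi$.
\end{lemma}
\begin{proof}
A \emph{variant} of a bunch or context is obtained by selecting some of its
leaves equal to $\varphi$, possibly none, and replacing each of them by
$\Delta$. Since $\Pi(\Delta)$ is a variant of $\Pi(\varphi)$, it suffices to
show:
\[
  \text{if $\Theta\cf\chi$, then $\Theta'\cf\chi$ for every variant $\Theta'$ of $\Theta$.}
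\]
We use induction on the derivation of $\Theta\cf\chi$.

Consider its last inference. By (R1), each selected leaf of $\Theta$ is
principal or lies in a parameter. As no parameter occurs twice in the
conclusion, the selection determines a single variant of each parameter that
occurs there. Substitute these variants for those parameters throughout the
inference, leaving everything else as it is. The result is an instance of the
same rule. Its premises are the old premises with their antecedents replaced by
variants, so they are cut-free provable by the induction hypothesis.

If no principal leaf was selected, the conclusion of the new instance is
$\Theta'\vdash\chi$, and we are done. Otherwise the conclusion is
$\Pi(\varphi)\vdash\chi$, where $\varphi$ is principal and
$\Pi(\Delta)=\Theta'$. Then $\Theta'\cf\chi$ because $\Delta$ imitates
$\varphi$.
\end{proof}

For example, if the last inference is a contraction with conclusion
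$\Sigma(\Gamma)\vdash\chi$, then $\Theta'$ has the form $\Sigma'(\Gamma')$. The
bunch $\Sigma'(\Gamma'\sm\Gamma')$ is a variant of $\Sigma(\Gamma\sm\Gamma)$, so
we apply the induction hypothesis once and contract.

\section{Cut elimination via the context lemma}\label{sec:cut}

\begin{theorem}\label{thm:main}
If $\Delta\cf\varphi$, then $\Delta\preceq\varphi$. In other words, cut is
admissible for cut-free provability in BI.
\end{theorem}
\begin{proof}
We use an outer induction on $\varphi$, for all $\Delta$ at once, and an inner
induction on the derivation of $\Delta\cf\varphi$. We distinguish cases by the
last rule of that derivation, and use Proposition~\ref{prop:order} freely.

\Case{\textup{ax}} Here $\Delta=\varphi$, and $\preceq$ is reflexive.

\Case{of a left or structural rule} In the notation of (R2),
$\Delta=\Sigma(\Theta)$, and the inner hypothesis gives
$\Sigma(\Theta_i)\preceq\varphi$ for each $i$. Suppose that
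$\Pi(\varphi)\cf\chi$. Then $\Pi(\Sigma(\Theta_i))\cf\chi$ for each $i$. Apply
the same rule with context $\Pi(\Sigma(-))$ and succedent $\chi$, keeping the
side premise if there is one. This gives $\Pi(\Delta)\cf\chi$.

\smallskip
In the remaining cases the last rule is a right rule. By
Lemma~\ref{lem:context}, it is enough to show that $\Delta$ imitates $\varphi$.
Since $\varphi$ is not an atom, it can be principal only in the left rule for
its main connective. So take an instance of that rule, in the notation of
Figure~\ref{fig:calc}, whose premises are cut-free provable. We must prove its
conclusion with $\Delta$ in place of the principal formula.

\Case{$\varphi=\one$} Here $\Delta=\varnothing$. The premise
$\Sigma(\varnothing)\cf\chi$ of $\one$L is what we need.

\Case{$\varphi=\alpha\otimes\beta$} Here $\Delta=\Delta_1\circ\Delta_2$ with
$\Delta_1\cf\alpha$ and $\Delta_2\cf\beta$. By the outer hypothesis,
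\[
  \Delta_1\circ\Delta_2\;\preceq\;\alpha\circ\Delta_2\;\preceq\;\alpha\circ\beta .
\]
So the premise $\Sigma(\alpha\circ\beta)\cf\chi$ of $\otimes$L gives
$\Sigma(\Delta)\cf\chi$.

\Case{$\varphi=\alpha_1\vee\alpha_2$} Here $\Delta\cf\alpha_i$ for some $i$, and
$\Delta\preceq\alpha_i$ by the outer hypothesis. So the premise
$\Sigma(\alpha_i)\cf\chi$ of $\vee$L gives $\Sigma(\Delta)\cf\chi$.

\Case{$\varphi=\alpha\Rightarrow\beta$} Here $\Delta\circ\alpha\cf\beta$, and
the first premise of $\Rightarrow$L is $\Gamma_1\cf\alpha$. By the outer
hypothesis for $\alpha$ and for $\beta$,
\[
  (\Gamma_1\circ\Gamma_2)\circ\Delta
  \;\equiv\;\Gamma_2\circ(\Delta\circ\Gamma_1)
  \;\preceq\;\Gamma_2\circ(\Delta\circ\alpha)
  \;\preceq\;\Gamma_2\circ\beta .
\]
So the second premise $\Sigma(\Gamma_2\circ\beta)\cf\chi$ gives
$\Sigma((\Gamma_1\circ\Gamma_2)\circ\Delta)\cf\chi$.

\smallskip
There is no right rule for $\False$, so all cases are covered.
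\end{proof}

\begin{corollary}[Cut elimination]\label{cor:elim}
Every sequent derivable in BI has a cut-free derivation.
\end{corollary}
\begin{proof}
The cut-free provable sequents are closed under cut by Theorem~\ref{thm:main},
and under the other rules by definition.
\end{proof}

\section{Extending the logic: simple structural rules}\label{sec:simple}

A \emph{bunched term} is built from variables $x_1,\dots,x_n$ by $\cm$ and
$\sm$. We also allow the units $\varnothing_m$ and $\varnothing_a$. A term is
\emph{linear} if no variable is repeated in it. We write $T[\vec\Gamma]$ for the
result of substituting $\Gamma_j$ for each $x_j$ in $T$. As
in~\cite{GJ17,Fru22}, a \emph{simple structural rule} is a rule
\[
  \frac{\Sigma(T_1[\vec\Gamma])\vdash\chi\qquad\cdots\qquad\Sigma(T_m[\vec\Gamma])\vdash\chi}
       {\Sigma(T[\vec\Gamma])\vdash\chi}
\]
in which $T$ is linear and $T_1,\dots,T_m$ are arbitrary. For instance, $m=1$,
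$T_1=x_1$ and $T=x_1\cm x_2$ give the weakening rule of affine BI. For any set
$L$ of such rules, BI+$L$ is BI with these rules added. In an extended calculus,
$\cf$, $\preceq$ and imitation all refer to that calculus.

\begin{theorem}\label{thm:simple}
Cut is admissible for cut-free provability in BI+$L$. Hence BI+$L$ has cut
elimination.
\end{theorem}
\begin{proof}
A simple structural rule has no principal formula. It satisfies (R1) because $T$
is linear, and (R2) by its form. The two inductions ask nothing else of a
structural inference, so Sections~\ref{sec:order} and~\ref{sec:cut} apply word
for word.
\end{proof}

\section{Extending the logic: an S4 modality}\label{sec:modal}

Add formulas $\Box\alpha$ to the language, and call a bunch \emph{boxed} if each
of its formula leaves has the form $\Box\alpha$. The calculus
BIS4~\cite[Section~8]{Fru22} has two more rules:
\[
  \Rule{$\Box$L}{\Sigma(\alpha)\vdash\chi}{\Sigma(\Box\alpha)\vdash\chi}
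  \qquad\qquad
  \Rule{$\Box$R \ ($\Delta$ boxed)}{\Delta\vdash\alpha}{\Delta\vdash\Box\alpha}
\]
We work in BIS4+$L$, where $L$ is any set of simple structural rules, possibly
empty. The rule $\Box$L is a left rule satisfying (R1) and (R2). The rule
$\Box$R satisfies (R1), except that its parameter must be boxed. The context
lemma needs a matching proviso.

\begin{lemma}\label{lem:contextbox}
Suppose that $\Delta$ imitates $\varphi$ in BIS4+$L$, and that $\Delta$ is boxed
if $\varphi$ has the form $\Box\alpha$. Then $\Delta\preceq\varphi$.
\end{lemma}
\begin{proof}
If a boxed bunch has a leaf $\varphi$, then $\Delta$ is boxed by assumption. So
every variant of a boxed bunch is boxed. Substituting a variant for the
parameter of $\Box$R therefore yields an instance of $\Box$R, and the proof of
Lemma~\ref{lem:context} goes through.
\end{proof}

\begin{theorem}
Cut is admissible for cut-free provability in BIS4+$L$. Hence BIS4+$L$ has cut
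elimination.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{thm:main}, using Lemma~\ref{lem:contextbox} in
place of Lemma~\ref{lem:context}. The case of left and structural rules covers
$\Box$L and the rules in $L$. In the four cases of right rules, $\varphi$ does
not have the form $\Box\alpha$, so the proviso is vacuous. One case is new.

\Case{$\varphi=\Box\alpha$, inferred by $\Box$\textup{R}} Here $\Delta$ is
boxed, as the proviso requires, and $\Delta\cf\alpha$. By the outer hypothesis,
$\Delta\preceq\alpha$. So the premise $\Sigma(\alpha)\cf\chi$ of $\Box$L gives
$\Sigma(\Delta)\cf\chi$. Thus $\Delta$ imitates $\Box\alpha$, and
$\Delta\preceq\Box\alpha$.

\smallskip
Cut elimination follows as in Corollary~\ref{cor:elim}.
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{Substitution arguments.}
The closest ancestor of our proof is the method of Curry~\cite{Cur63} and
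Belnap~\cite{Bel82}. It has been developed for substructural sequent calculi by
Restall~\cite{Res00} and by Ciabattoni and Terui~\cite{CT06}, among others. Our
(R1) and (R2) are counterparts of Belnap's conditions on parameters, and our
calculations express the usual principal cut reductions. Unwinding our proof
gives a procedure of the same kind, so we do not claim a new reduction strategy.

The saving is in what has to be defined and verified. Belnap's argument defines
the ancestors of a formula occurrence in a derivation, substitutes for them, and
repairs the resulting tree with new cuts, which must then be removed in turn.
Here the repair is the hypothesis of the context lemma. That lemma speaks only
of cut-free provability and holds for every selection of leaves. Hence there are
no ancestors to define and no intermediate derivations with cuts to manage. The
simultaneous replacement inside its proof does the work of a multicut, but the
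induction on the cut formula never sees it.

Nested structural induction in place of numerical measures is familiar from
Pfenning~\cite{Pfe00}. We borrow the name of the lemma from Milner~\cite{Mil77},
whose context lemma likewise reduces a preorder defined by all contexts to a
small class of tests.

\paragraph{Syntactic proofs for BI.}
The direct proofs of Pym~\cite{Pym02} and of Arisaka and Qin~\cite{AQ12}
eliminate a multicut. Brotherston~\cite{Bro12} applies Belnap's theorem to a
display calculus and relates that calculus to the sequent calculus. Ciabattoni
and Ramanayake~\cite{CR17} prove a general theorem for bunched hypersequents,
which reaches extensions that we do not treat. Arisaka~\cite{Ari16} and
Gheorghiu and Marin~\cite{GM21} prove cut admissibility for a calculus without
structural rules and for a focused calculus, respectively. Our proof stays in
the ordinary calculus.

\paragraph{Semantic proofs for BI.}
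The proofs of Galatos and Jipsen~\cite{GJ17} and of Frumin~\cite{Fru22} descend
from Okada's~\cite{Oka99}. Our preorder is implicit in the residuated frames
of~\cite{GJ17}. There, closed sets are intersections of sets
$\{\Delta\mid\Pi(\Delta)\cf\chi\}$, so $\{\Delta\mid\Delta\preceq\varphi\}$ is
the least closed set containing $\varphi$. A semantic proof goes on to make the
closed sets into an algebra, prove soundness, and show that the interpretation
of $\varphi$ lies between this least set and $\{\Delta\mid\Delta\cf\varphi\}$.
These three steps remain even if the language of frames is stripped away. The
context lemma makes all three unnecessary, because it gives a direct test for
membership in the least set.

Frumin reports that the inversions of $\wedge$L, $*$L, $\True$L and $\Emp$L were
the hardest part of his formalization. He proves them by induction on height,
with an auxiliary system for comparing two decompositions of a bunch. All four
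are special cases of Lemma~\ref{lem:context}, since $\alpha\circ\beta$ imitates
$\alpha\otimes\beta$ and $\varnothing$ imitates $\one$ by definition.

\section{Conclusion and future work}\label{sec:concl}

Cut elimination for BI follows from one lemma about the shape of its rules and
one calculation for each kind of connective. Simple structural rules add nothing
to the proof, and the S4 modality adds a proviso and a case. Unlike the proof
in~\cite{Fru22}, ours has not been checked in a proof assistant. Doing so is a
natural next step, with the variant relation defined inductively on bunches.

\begin{thebibliography}{99}\small

\bibitem{Ari16} R.~Arisaka.
Structural interactions and absorption of structural rules in BI sequent calculus.
In \emph{FSCD 2016}, LIPIcs 52, 8:1--8:18, 2016.

\bibitem{AQ12} R.~Arisaka and S.~Qin.
LBI cut elimination proof with BI-MultiCut.
In \emph{TASE 2012}. IEEE, 2012.

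\bibitem{Bel82} N.~D.~Belnap.
Display logic.
\emph{Journal of Philosophical Logic} 11:375--417, 1982.

\bibitem{Bro12} J.~Brotherston.
Bunched logics displayed.
\emph{Studia Logica} 100(6):1223--1254, 2012.

\bibitem{CR17} A.~Ciabattoni and R.~Ramanayake.
Bunched hypersequent calculi for distributive substructural logics.
In \emph{LPAR-21}, EPiC Series in Computing 46, 417--434, 2017.

\bibitem{CT06} A.~Ciabattoni and K.~Terui.
Towards a semantic characterization of cut-elimination.
\emph{Studia Logica} 82:95--119, 2006.

\bibitem{Cur63} H.~B.~Curry.
\emph{Foundations of Mathematical Logic}. McGraw-Hill, 1963.

\bibitem{Fru22} D.~Frumin.
Semantic cut elimination for the logic of bunched implications, formalized in Coq.
In \emph{CPP 2022}. ACM, 2022. arXiv:2112.05515.

\bibitem{GJ17} N.~Galatos and P.~Jipsen.
Distributive residuated frames and generalized bunched implication algebras.
\emph{Algebra Universalis} 78:303--336, 2017.

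\bibitem{GM21} A.~Gheorghiu and S.~Marin.
Focused proof-search in the logic of bunched implications.
In \emph{FoSSaCS 2021}. Springer, 2021. arXiv:2010.08352.

\bibitem{Mil77} R.~Milner.
Fully abstract models of typed $\lambda$-calculi.
\emph{Theoretical Computer Science} 4:1--22, 1977.

\bibitem{OP99} P.~W.~O'Hearn and D.~J.~Pym.
The logic of bunched implications.
\emph{Bulletin of Symbolic Logic} 5(2):215--244, 1999.

\bibitem{Oka99} M.~Okada.
Phase semantic cut-elimination and normalization proofs of first- and
higher-order linear logic.
\emph{Theoretical Computer Science} 227:333--396, 1999.

\bibitem{Pfe00} F.~Pfenning.
Structural cut elimination: I. Intuitionistic and classical logic.
\emph{Information and Computation} 157:84--141, 2000.

\bibitem{Pym02} D.~J.~Pym.
\emph{The Semantics and Proof Theory of the Logic of Bunched Implications}.
Applied Logic Series 26. Kluwer, 2002.

\bibitem{Res00} G.~Restall.
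\emph{An Introduction to Substructural Logics}. Routledge, 2000.

\end{thebibliography}
\end{document}
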